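\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\Rcl}{R^{cl}}
\newcommand{\tocl}{\to_{cl}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{abstract}
We prove that the leading exponent of the closed ordinal Ramsey number $\Rcl(\omega\cdot2,k)$ is $2^{\Theta(k)}$, that $\Rcl(\omega\cdot2+1,3)=\omega^4+1$, and that $\Rcl(\omega^\omega,k)=\omega^\omega$ for every finite $k\geq2$.
\end{abstract}

\title{Closed ordinal Ramsey numbers from $\Rcl(\omega\cdot2,k)$ to $\Rcl(\omega^\omega,k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
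\maketitle

\section{Introduction}

A set of ordinals is a \emph{closed copy} of $\alpha$ if it has order type $\alpha$ and is closed in its supremum. For ordinals $\alpha,\beta$ and an integer $k\geq2$, the relation
\[
\beta\tocl(\alpha,k)^2
\]
says that every $K_k$-free graph on $\beta$ has an independent closed copy of $\alpha$. The least such $\beta$ is the \emph{closed ordinal Ramsey number} $\Rcl(\alpha,k)$.

The classical relation, in which closedness is not required, goes back to Erd\H{o}s and Rado \cite{ER} and is surveyed in \cite{HL}. Baumgartner \cite{Baum} studied its topological analogue, and Caicedo and Hilton \cite{CH} began the study of the numbers $\Rcl(\alpha,k)$. They proved that $\Rcl(\omega+1,k)=\omega^{k-1}+1$ and that $\Rcl(\alpha,k)<\omega^\omega$ for $\alpha<\omega^2$. For $k\geq3$ they also obtained
\[
\Rcl(\omega^2,k)\leq\omega^\omega,\quad
\Rcl(\omega^2+1,k)\leq\omega^{\omega\cdot(k-2)}+1,\quad
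\Rcl(\omega^\omega,k)\leq\omega^{\omega^{k-1}}.
\]
Their lower bound for $\Rcl(\omega\cdot2,k)$ comes from the pigeonhole principle and has an exponent linear in $k$.

Later work concerns $k=3$. Mermelstein computed $\Rcl(\omega\cdot2,3)=\omega^3\cdot2$ in \cite{M1} and $\Rcl(\omega^2,3)=\omega^6$ in \cite{M2}. Kaya and Sa\u{g}lam \cite{KS} found the leading term of $\Rcl(\omega+n,3)$. Most recently, Duman, G\"on\"ul, Kaya, Saxena and Tamer \cite[Theorem 1]{DGKST} showed that
\[
\omega^4<\Rcl(\omega\cdot2+1,3)<\omega^5,\qquad
\omega^4\cdot(n-2)+1<\Rcl(\omega\cdot n+1,3)<\omega^5\quad(n\geq3).
\]

We extend the calculation of $\Rcl(\omega\cdot2,3)$ in both arguments. First we let the clique grow. In contrast with $\omega+1$, the exponent turns out to be exponential in $k$ for every ordinal from $\omega\cdot2$ to $\omega^2$.

\begin{theorem}\label{A}
Let $k\geq3$ and $d=\lfloor 2^{(k-1)/2}/k\rfloor$. Then
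\[
\omega^{d}<\Rcl(\omega\cdot2,k)\leq\omega^{2^{k-1}}.
\]
Moreover, $\Rcl(\alpha,k)\leq\omega^{(3^{k-1}+1)/2}$ for $\alpha<\omega^2$, and $\Rcl(\omega^2,k)\leq\omega^{(4^{k-1}+2)/3}$.
\end{theorem}

These bounds leave the exact values for $k\geq4$ open, and for $k=3$ they add nothing to the results above. For $k=3$ we instead settle the next ordinal.

\begin{theorem}\label{B}
$\Rcl(\omega\cdot2+1,3)=\omega^4+1$.
\end{theorem}

We also raise the coefficient $n-2$ in the lower bound of \cite{DGKST} to one of order $n^2/\log n$ (Corollary \ref{coefficient}). Finally, we treat all ordinals up to $\omega^\omega$.

\begin{theorem}\label{C}
For every finite $k\geq2$ we have $\Rcl(\omega^\omega,k)=\omega^\omega$, and $\Rcl(\alpha,k)<\omega^\omega$ for all $\alpha<\omega^\omega$.
\end{theorem}

This is the closed version of the theorem $\omega^\omega\to(\omega^\omega,k)^2$, due to Chang \cite{Chang} for $k=3$ and to Milner in general (see \cite{Lar}). Caicedo and Hilton \cite[Question 11.2]{CH} asked whether there is a countable $\alpha>\omega$ such that every triangle-free graph on $\alpha$ has an independent set homeomorphic to $\alpha$. The question is recorded as open in \cite{DGKST}. Theorem \ref{C} answers it positively.

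\subsection{Description of proof}
We represent $\omega^N+1$ as a tree of finite sets. After thinning out, adjacency of two nodes depends only on how their elements interlace. This device is standard in the classical theory (see \cite{HL}), and the thinning respects the topology. It replaces the canonical colourings of \cite{M1}, which do not record the colour of every pair.

The upper bound in Theorem \ref{A} counts the levels to which a node just below the root can be joined. It generalizes the counting in \cite[Lemma 4.3]{M1} and \cite{M2} from triangles to arbitrary cliques. The lower bound uses a tournament on the levels. Directed graphs were used for the classical numbers $R(\omega\cdot n,k)$ by Erd\H{o}s and Rado, and we choose ours at random as in \cite{EM}. Theorem \ref{B} follows from a short case analysis of the tree of $\omega^4+1$.

The proof of Theorem \ref{C} follows the plan of Larson's proof \cite{Lar} of the classical theorem. Our outer forms, their codes and their cliques are hers, up to small changes. Her proof handles pairs inside one summand $\omega^N$ by the Erd\H{o}s--Milner theorem, which does not give closed copies. The new step is Lemma \ref{inner}, which handles such pairs while keeping the limit points.

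\section{Preliminaries}

\subsection{Ordinals as trees}
For a finite set $x\subseteq\omega$, let $x(1)<x(2)<\cdots$ be its elements, which we call its \emph{entries}. A \emph{block} is a nonempty finite subset of $\omega$. We write $u<v$ if every element of $u$ is smaller than every element of $v$, and we then write $uv$ for $u\cup v$. A number $p$ is identified with $\{p\}$ when convenient. We say that $y$ \emph{extends} $x$ if $x$ is a proper initial segment of $y$.

Let $T_N$ be the set of subsets of $\omega$ of size at most $N$. Its members are \emph{nodes}, $\emptyset$ is the \emph{root}, and $T_N^-=T_N\setminus\{\emptyset\}$. The \emph{length} of $x$ is $|x|$ and its \emph{rank} is $\rk x=N-|x|$. Put $x\prec y$ if $x$ extends $y$, or if $x$ has the smaller entry in the first position where both have entries and these differ.

For $N\geq1$ the order $T_N$ consists of $\omega$ consecutive copies of $T_{N-1}$ followed by the root. Hence $T_N\cong\omega^N+1$ and $T_N^-\cong\omega^N$. Rank is Cantor--Bendixson rank, and extension is the anti-tree ordering of \cite{CH}.

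Nodes of rank $0$ are isolated. If $\rk s>0$, then the nodes $sp$ increase to $s$ as $p\to\infty$, and the nodes strictly between $sp$ and $s$ are the extensions of $s$ whose next entry exceeds $p$. This gives the following.

\begin{observation}\label{limits}
A $\prec$-increasing $\omega$-sequence has supremum $s$ if and only if all but finitely many of its terms extend $s$ and their entries in position $|s|+1$ tend to infinity.
\end{observation}

\subsection{Fans and block trees}
A \emph{fan} from $s$ is a sequence of nodes $su_0,su_1,\dots$, where $s<u_0<u_1<\cdots$ and the $u_i$ are blocks of equal size. It increases to $s$.

\begin{definition}
Let $n\geq1$ and $l_0<\dots<l_n\leq N$. A \emph{block tree} with levels $l_0,\dots,l_n$ is a subset of $T_N$ obtained as follows. Start with one node of length $l_0$, the root of the block tree. For $i=0,\dots,n-1$, add a fan of nodes of length $l_{i+1}$ from each node of length $l_i$ obtained so far.
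\end{definition}

By Observation \ref{limits} and induction on $n$, such a block tree is a closed copy of $\omega^n+1$. Without its root it is a closed copy of $\omega^n$. A block tree can be built in $\omega$ steps, each adding one block above all earlier ones. Any two of its blocks are then comparable under $<$.

\section{Reducing a graph to a uniform graph}

\begin{definition}
Two pairs of nodes $(x,y)$ and $(x',y')$ have the same \emph{type} if some increasing bijection $x\cup y\to x'\cup y'$ maps $x$ onto $x'$ and $y$ onto $y'$. A graph on $T_N$ or $T_N^-$ is \emph{uniform} if adjacency depends only on type.
\end{definition}

\begin{prop}\label{uniform}
If there is a $K_k$-free graph on $T_N$ with no independent closed copy of $\alpha$, then there is a uniform one. The same holds for $T_N^-$.
\end{prop}

\begin{proof}
There are finitely many types. A pair $(x,y)$ of a given type is determined by the set $x\cup y$, whose size depends only on the type. By Ramsey's theorem there is an infinite $H\subseteq\omega$ such that, among nodes contained in $H$, adjacency depends only on type. These nodes form a closed set by Observation \ref{limits}. Pull the graph back along the increasing bijection $\omega\to H$, which preserves $\prec$ and types.
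\end{proof}

In a uniform graph we may spread out the entries of finitely many nodes by an increasing map. We do so without comment when we need a new entry below or between given ones.

\begin{definition}
Two nodes are \emph{parallel} if they can be written as $su_1\cdots u_m$ and $sv_1\cdots v_m$, where $m\geq1$, $s$ may be empty, and for each $i$:
\begin{itemize}
\item $u_i,v_i$ are blocks of equal size, and $u_i<v_i$ or $v_i<u_i$;
\item $u_i\cup v_i<u_{i+1}\cup v_{i+1}$ if $i<m$.
\end{itemize}
\end{definition}

For example, two members of a fan are parallel.

\begin{lemma}\label{parallel}
In a uniform $K_k$-free graph, parallel nodes are not adjacent.
\end{lemma}

\begin{proof}
For $i=1,\dots,m$ in turn, choose blocks $w_i^1,\dots,w_i^k$ of size $|u_i|$ above $s$ and above all earlier blocks. Choose them in increasing order if $u_i<v_i$ and in decreasing order otherwise. Put $x^h=sw_1^h\cdots w_m^h$. For $h<h'$ the pair $(x^h,x^{h'})$ has the type of the given pair, so an edge of that type would yield a $K_k$.
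\end{proof}

\section{Uniform $K_k$-free graphs}

Throughout this section, $N\geq2$ and $G$ is a uniform $K_k$-free graph on $T_N$ or $T_N^-$. The nodes of rank $N-1$ are the singletons $p$.

\begin{definition}
We consider four positions of a singleton $p$ relative to a node $y$ of length at least $2$:
\[
(1)\ p=y(1),\qquad(2)\ p<y(1),\qquad(3)\ y(1)<p<y(2),\qquad(4)\ y<p.
\]
Let $J_i$ be the set of ranks $j\leq N-2$ such that $p$ is adjacent to $y$ when $\rk y=j$ and $p$ is in position $(i)$.
\end{definition}

\begin{lemma}\label{free}
Let $0\leq j\leq N-2$. Then $T_N^-$ contains an independent closed copy of
\begin{enumerate}[(a)]
\item $\omega^2$, if $j\notin J_1\cup J_2\cup J_3\cup J_4$;
\item $\omega\cdot n+1$ for every $n\geq1$, if $j\notin J_1\cup J_2\cup J_3$;
\item $\omega\cdot2$, if $j\notin J_1\cup J_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a block tree with levels $0,1,N-j$ whose blocks are pairwise comparable, and delete its root. It consists of singletons $p$ and nodes $pu$ of rank $j$. Two singletons are parallel. Two nodes $pu,p'u'$ with $p\leq p'$ are also parallel: either $p=p'$, or
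\[
p<u<p'<u',\qquad p<p'<u<u',\qquad\text{or}\qquad p<p'<u'<u.
\]
A singleton is in one of the four positions relative to each node of rank $j$. So the set is independent.

(b) Do the same with only $n$ singletons, all chosen before the other blocks. Position (4) does not occur.

(c) Choose $p<u_0<v_0<u_1<v_1<\cdots$ with all $pu_i$ and $v_i$ of rank $j$. These nodes together with $p$ form a closed copy of $\omega\cdot2$. The nodes of rank $j$ are pairwise parallel as in (a), and $p$ is in position (1) or (2) relative to each of them.
\end{proof}

\begin{lemma}\label{scarce}
Suppose that $k\geq3$, that $\omega^{m+1}\tocl(\alpha,k-1)^2$, and that $G$ has no independent closed copy of $\alpha$.
\begin{enumerate}[(a)]
\item Let $s\in T_N$, $h\in\omega$, and let $J$ be a set of ranks smaller than $\rk s$. Let $X$ be the set of nodes $su$ with $u>h$ and $\rk(su)\in J$. If every finite subset of $X$ has a common neighbour, then $|J|\leq m$.
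\item $|J_i|\leq m$ for $i=1,2,3,4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The graph induced on $X$ is $K_{k-1}$-free. If $|J|>m$, then $X$ contains a block tree without its root that is a closed copy of $\omega^{m+1}$. So $X$ contains an independent closed copy of $\alpha$, a contradiction.

(b) Apply (a) with $h=1$. For $J_1$ take $s=\{0\}$ and for $J_2$ take $s=\emptyset$; in both cases $\{0\}$ is a common neighbour. For $J_3$ take $s=\{0\}$, with common neighbour $\{1\}$. For $J_4$ take $s=\emptyset$; every sufficiently large singleton is a common neighbour of a given finite set.
\end{proof}

\section{Proof of Theorem \ref{A}}

\begin{prop}\label{upperA}
Let $t=2$ if $\alpha=\omega\cdot2$, let $t=3$ if $\alpha$ is any other ordinal below $\omega^2$, and let $t=4$ if $\alpha=\omega^2$. Put $e_k=(t^{k-1}-1)/(t-1)$. Then $\omega^{e_k+1}\tocl(\alpha,k)^2$ for all $k\geq2$.
\end{prop}

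\begin{proof}
We use induction on $k$. The case $k=2$ holds because $e_2=1$ and $\alpha\leq\omega^2$. Let $k\geq3$ and $N=e_k+1=te_{k-1}+2$. If the relation fails, Proposition \ref{uniform} gives a uniform counterexample on $T_N^-$. By Lemma \ref{free}, the sets $J_1,\dots,J_t$ cover the $te_{k-1}+1$ ranks $0,\dots,N-2$. By Lemma \ref{scarce} and the induction hypothesis, each has at most $e_{k-1}$ elements. This is a contradiction.
\end{proof}

\begin{prop}\label{lowerA}
If $k\geq3$ and $1\leq d\leq2^{(k-1)/2}/k$, then $\omega^d\not\tocl(\omega\cdot2,k)^2$.
\end{prop}

\begin{proof}
List $T_d^-$ in order type $\omega$ so that the largest entries do not decrease. Each node is then listed before its extensions. Orient every pair of nodes as follows. If $x$ extends $y$, put $x\to y$. If neither node extends the other, put $x\to y$ when $x$ is listed first.

Given a tournament $\Rightarrow$ on $\{1,\dots,d\}$, let $G$ be the graph on $T_d^-$ whose edges are the pairs $\{x,y\}$ with $x\to y$ and $|x|\Rightarrow|y|$.

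\medskip\noindent\textbf{Claim 1.} For some tournament, $G$ is $K_k$-free.

Let $x^1,\dots,x^k$ be nodes in the order of the list. The relation $\to$ on them is determined by specifying, for each $i$, the last earlier node that $x^i$ extends, or that there is none. So the tournament induced on the indices belongs to a fixed family $\mathcal O$ of at most $k!$ tournaments on $\{1,\dots,k\}$. If the nodes form a clique, their lengths are distinct and $i\mapsto|x^i|$ embeds this tournament into $\Rightarrow$.

Choose $\Rightarrow$ uniformly at random. The expected number of embeddings of members of $\mathcal O$ is at most
\[
k!\,d^k\,2^{-k(k-1)/2}\leq k!/k^k<1.
\]
So some tournament admits none.

\medskip\noindent\textbf{Claim 2.} $G$ has no independent closed copy of $\omega\cdot2$.

Let $A\cup\{s\}\cup B$ be a closed copy of $\omega\cdot2$, with $s=\sup A\prec B$. Passing to infinite subsets, we may assume that the members of $A$ extend $s$ and have a common length $i$. We may also assume that the members of $B$ have a common length $j$ and are not initial segments of $s$. Since $s\prec B$, no member of $B$ extends $s$. Hence every pair between $B$ and $A\cup\{s\}$ is oriented by the list.

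If $i\neq j$, then both orientations occur between the infinite sets $A$ and $B$, and one of them gives an edge. Suppose $i=j$. We have $x\to s$ for all $x\in A$, and $s\to y$ for all but finitely many $y\in B$. The former pairs are edges if $i\Rightarrow|s|$, and the latter are edges if $|s|\Rightarrow i$.
\end{proof}

Theorem \ref{A} follows from the two propositions, its lower bound being trivial when $d=0$.

\section{Proof of Theorem \ref{B}}

In this section $N=4$. The letters $p,q$ denote nodes of rank $3$, and $\sigma,\sigma'$ denote nodes of rank $2$.

\begin{prop}\label{upperB}
$\Rcl(\omega\cdot2+1,3)\leq\omega^4+1$.
\end{prop}

\begin{proof}
Suppose that $G$ is a uniform triangle-free graph on $T_4$ with no independent closed copy of $\omega\cdot2+1$. Lemma \ref{scarce} applies with $m=1$. Together with Lemma \ref{free}(b), it gives
\[
J_1=\{a\},\quad J_2=\{b\},\quad J_3=\{c\},\quad\{a,b,c\}=\{0,1,2\},\quad|J_4|\leq1.
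\]
For $i<\rk s$, call $(s,i)$ \emph{free} if $s$ is not adjacent to its extensions of rank $i$. Thus $(p,b)$ and $(p,c)$ are free. By Lemma \ref{scarce}(a) we can fix $j\in\{0,1\}$ such that every $(\sigma,j)$ is free. By the same lemma, the set $Z$ of ranks of neighbours of the root has at most one element. The pair $(\emptyset,i)$ is free for $i\notin Z$.

Let $(s,i)$ and $(t,i')$ be free, with $s\neq t$. Let $u,v$ stand for blocks above $s\cup t$ with $\rk(su)=i$ and $\rk(tv)=i'$. We claim that at least one of
\[
\{s,t\},\quad\{s,tv\},\quad\{su,t\},\quad\{su,tv\}\text{ with }u<v,\quad\{su,tv\}\text{ with }v<u
\]
is an edge. Otherwise take fans $(su_n)$ and $(tv_n)$ with $s\cup t<u_0<v_0<u_1<v_1<\cdots$. Together with $s$ and $t$ they form an independent set. If, say, $s\prec t$, then $s\prec tv_n$ for all $n$, so this set is a closed copy of $\omega\cdot2+1$. We refer to the claim as $[s,i;t,i']$, and we use Lemma \ref{parallel} freely.

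We first note that
\begin{equation}\label{Z}
Z=\{c\}\quad\text{or}\quad Z=\{3\}.
\end{equation}
Otherwise $[p,c;\emptyset,c]$ fails: the pairs containing the root are not edges, $\{p,v\}$ is not an edge as $c\notin J_2$, and $pu,v$ are parallel. We now distinguish three cases.

\medskip\noindent\textbf{Case 1: $a=2$.} Then $j=b$ or $j=c$.

Suppose $j=b$, and apply $[\sigma,j;p,j]$ with $\sigma(1)<p<\sigma(2)$. As $2,j\notin J_3$, the node $p$ is adjacent to neither $\sigma$ nor $\sigma u$. The nodes $\sigma u$ and $pv$ are parallel: cut both after their first entries if $u<v$, and after their first and second entries if $v<u$. So $\{\sigma,pv\}$ is an edge. The singleton $\sigma(1)$ is adjacent to both its ends, because $2\in J_1$ and $j\in J_2$. This is a triangle.

Suppose $j=c$, and apply $[p,j;\sigma,j]$ with $p<\sigma$. As $2,j\notin J_2$, one of $\{pu,\sigma\}$ and $\{pu,\sigma v\}$ is an edge. The first forms a triangle with the singleton $\sigma(1)$. The second forms a triangle with any $q$ such that $\sigma(1)<q<\sigma(2)$.

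\medskip
In the remaining cases $a\in\{0,1\}$. Put $e=1-a$, so that $\{b,c\}=\{2,e\}$.

\medskip\noindent\textbf{Case 2: $b=2$ and $c=e$.} We have:
\begin{itemize}
\item[$(*)$] If $\rk y\leq1$ and $y(1)<\sigma(1)$, then $y$ and $\sigma$ are not adjacent.
\end{itemize}
Indeed, they have a common neighbour. It is $y(1)$ if $\rk y=a$, and any $q$ with $y(1)<q<\min(y(2),\sigma(1))$ if $\rk y=e$.

By \eqref{Z}, $2\notin Z$. In $[\sigma,j;\emptyset,2]$, the nodes $\sigma,v$ are parallel, and $\{\sigma u,v\}$ is excluded by $(*)$. So $j\in Z$, and \eqref{Z} gives $j=e$ and $Z=\{e\}$.

Apply $[\sigma,e;\sigma',e]$ with $\sigma<\sigma'$. The pairs $\{\sigma,\sigma'\}$ and $\{\sigma u,\sigma'v\}$ are parallel, and $\{\sigma u,\sigma'\}$ is excluded by $(*)$. So $\{\sigma,\sigma'v\}$ is an edge. That is, $\sigma$ is adjacent to every node $y>\sigma$ of rank $e$.

Apply $[p,2;\emptyset,3]$. The pairs containing the root are not edges, $p,v$ are parallel, and $\{pu,v\}$ with $v<u$ is excluded as $2\notin J_3$. So $2\in J_4$. That is, $\sigma$ is also adjacent to every node $y>\sigma$ of rank $3$. This contradicts Lemma \ref{scarce}(a) for $s=\emptyset$ and $J=\{e,3\}$.

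\medskip\noindent\textbf{Case 3: $b=e$ and $c=2$.} The following pairs have a common neighbour, and so are not edges:
\begin{enumerate}[(i)]
\item two nodes of rank $e$ (take $q$ below both);
\item $\sigma$ and $y$, where $\rk y=e$ and $\sigma(1)<y(1)$ (take $\sigma(1)<q<\min(\sigma(2),y(1))$);
\item $\sigma$ and $y$, where $\rk y=a$ and $\sigma(1)<y(1)<\sigma(2)$ (take $y(1)$).
\end{enumerate}

If $j=a$, then $[p,2;\sigma,a]$ fails for $p<\sigma$. Indeed, $p$ is adjacent to neither $\sigma$ nor $\sigma v$ as $2,a\notin J_2$, the nodes $pu,\sigma$ are parallel, and $\{pu,\sigma v\}$ is excluded by (iii). So $j=e$.

By \eqref{Z}, $e\notin Z$. In $[\sigma,e;\emptyset,e]$, statements (i) and (ii) leave only $\{\sigma,\emptyset\}$. So $Z=\{2\}$.

In $[p,e;\emptyset,3]$, the pairs containing the root are not edges, $p,v$ are parallel, and $\{pu,v\}$ with $v<u$ is excluded as $e\notin J_3$. So $e\in J_4$, and therefore $2\notin J_4$.

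Now let $t>\sigma$ be any node of rank $2$ or $3$, and apply $[\sigma,e;t,e]$. The pair $\{\sigma,t\}$ is not an edge: it is parallel if $\rk t=2$, and otherwise we use $2\notin J_4$. The pairs $\{\sigma u,tv\}$ and $\{\sigma,tv\}$ are excluded by (i) and (ii). So $t$ is adjacent to $\sigma u$ whenever $u>t$ and $\rk(\sigma u)=e$. Hence any finitely many such nodes $t$ have a common neighbour. This contradicts Lemma \ref{scarce}(a) for $s=\emptyset$ and $J=\{2,3\}$.
\end{proof}

The matching lower bound is due to Duman et al.\ \cite[Theorem 1]{DGKST}. We give a proof in the form needed for Corollary \ref{coefficient}.

\begin{prop}\label{lowerB}
There is a triangle-free graph on $T_4$ with no edge between nodes of equal rank, in which every independent closed copy of an ordinal has at most one limit point other than the root. Such a limit point has rank $2$ or $3$. In particular, $\Rcl(\omega\cdot2+1,3)>\omega^4$.
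\end{prop}

\begin{proof}
Join every node of rank $0$ to all its proper initial segments. For $p,\sigma,w$ of ranks $3,2,1$ respectively, join
\begin{itemize}
\item $p$ and $\sigma$, if $p<\sigma(1)$;
\item $\sigma$ and $w$, if $\sigma(1)\leq w(1)$ and $w$ does not extend $\sigma$;
\item $w$ and $p$, if $w(1)<p$.
\end{itemize}

\medskip\noindent\textbf{Claim 1.} The graph is triangle-free.

No node of positive rank is joined to one of its initial segments, so no triangle contains a node of rank $0$. A triangle $\{p,\sigma,w\}$ would give $p<\sigma(1)\leq w(1)<p$.

\medskip\noindent\textbf{Claim 2.} The assertions about limit points hold.

Let $X$ be independent. Each limit point $s\in X$ of $X$ is the supremum of an increasing sequence $S\subseteq X$ of extensions of $s$ of constant rank. That rank is not $0$, so $\rk s\geq2$. Suppose that $s\prec t\prec\emptyset$ are two such points, with sequences $S$ and $S'$, where $s\prec S'$. Then $s(1)\leq t(1)$.

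Suppose $s(1)<t(1)$. A node of $S\cup\{s\}$ is joined to a node of $S'\cup\{t\}$ whenever their ranks are $(3,2)$, $(2,1)$ or $(1,3)$. Each of the two sets uses two of the ranks $1,2,3$, so one of these combinations occurs.

Suppose $s(1)=t(1)$. Since $s\prec t$, the node $s$ has rank $2$, and so $S$ has rank $1$. If $S'$ has rank $1$, its members are joined to $s$. If $S'$ has rank $2$, its members are joined to those of $S$. In all cases $X$ contains an edge, a contradiction.

\medskip
A closed copy of $\omega\cdot2+1$ has two limit points, so $T_4^-$ contains no independent one.
\end{proof}

This completes the proof of Theorem \ref{B}. Let $r(n,3)$ denote the finite Ramsey number, which has order $n^2/\log n$ \cite{Kim}.

\begin{corollary}\label{coefficient}
For $n\geq4$ we have $\Rcl(\omega\cdot n+1,3)>\omega^4\cdot\bigl(r(\lceil n/3\rceil,3)-1\bigr)+1$.
\end{corollary}

\begin{proof}
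Let $\Gamma$ be a triangle-free graph on $m=r(\lceil n/3\rceil,3)-1$ vertices whose independent sets all have size less than $n/3$. View $\omega^4\cdot m+1$ as $m$ consecutive copies of $T_4$, indexed by the vertices of $\Gamma$, each carrying the graph of Proposition \ref{lowerB}. Join nodes in different copies when they have equal rank and the copies are adjacent in $\Gamma$. Since edges inside a copy join different ranks, the result is triangle-free.

Consider the limit points of an independent closed copy of $\omega\cdot n+1$. They have rank $2$, $3$ or $4$. Those of a given rank lie in distinct copies, and these copies are independent in $\Gamma$. So there are fewer than $n$ limit points, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{C}}

Let $W=\{(N,x):N\in\omega,\ x\in T_N\}$, ordered first by $N$ and then by $\prec$. Its order type is $\omega^\omega$. Fix $k\geq2$. In this section $H$ always denotes an infinite set of positive integers.

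A family of finite subsets of $\omega$ is \emph{thin} if no member is a proper initial segment of another.

\begin{fact}[Nash-Williams \cite{NW}]\label{NW}
If a thin family is partitioned into two classes, then every $H$ has an infinite subset $H'$ such that all members of the family contained in $H'$ lie in the same class.
\end{fact}

\subsection{Forms and codes}
We describe pairs from $W$ by finite sets of integers. Inner forms describe pairs with equal first coordinates, and outer forms describe pairs with different ones.

\begin{definition}
An \emph{inner form} $\varphi$ consists of integers $0\leq c\leq a\leq b$ with $c<b$, and a linear order on symbols $U_{c+1},\dots,U_a,V_{c+1},\dots,V_b$ in which both the $U_i$ and the $V_i$ increase with $i$.

A pair $(x,y)$ of finite sets \emph{fits} $\varphi$ with levels $0<l_0<\dots<l_b$ if there are decompositions into blocks $x=u_0\cdots u_a$ and $y=v_0\cdots v_b$ such that:
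\begin{itemize}
\item $|u_0\cdots u_i|=l_i$ for $i\leq a$, and $|v_0\cdots v_i|=l_i$ for $i\leq b$;
\item $u_i=v_i$ for $i\leq c$;
\item the remaining blocks are ordered by $<$ as the corresponding symbols are.
\end{itemize}
If also $l_b<N<x\cup y$, then $\{l_0,\dots,l_b,N\}\cup x\cup y$ is a \emph{code of form} $\varphi$ for the pair $\{(N,x),(N,y)\}$.
\end{definition}

\begin{definition}
An \emph{outer form} is a pair $(p,q)$ of positive integers with $q\in\{p-1,p\}$. A \emph{code of form} $(p,q)$ is a union of blocks
\[
C<u_1<D<v_1<u_2<v_2<\cdots,
\]
with $p$ blocks $u_i$ and $q$ blocks $v_i$, where the elements of $C$ and of $D$ are, respectively,
\[
|u_1|<|u_1u_2|<\dots<|u_1\cdots u_p|<N
\quad\text{and}\quad
|v_1|<|v_1v_2|<\dots<|v_1\cdots v_q|<N'.
\]
It is a code for the pair $\{(N,u_1\cdots u_p),(N',v_1\cdots v_q)\}$.
\end{definition}

\begin{observation}\label{thin}
The codes of a fixed form make up a thin family, and each is a code of that form for exactly one pair.

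Indeed, read a code in increasing order. For an inner form, the first $b+2$ elements give the levels and $N$, and hence the size and position of every block. For an outer form, the first $p+1$ elements make up $C$. This determines $u_1$, then $D$, and then the size and position of every other block. In both cases the reading also determines where the code ends.
\end{observation}

Call a set of $k$ points of $W$ a \emph{$(\varphi,H)$-set} if each of its pairs has a code of form $\varphi$ contained in $H$.

\begin{lemma}[after Larson \cite{Lar}]\label{outer}
For every outer form $\varphi=(p,q)$ and every $H$ there is a $(\varphi,H)$-set.
\end{lemma}

\begin{proof}
We choose blocks from $H$, each above all earlier ones. First choose
\[
C^1,\ u_1^1,\ C^2,\ u_1^2,\ \dots,\ C^k,\ u_1^k,
\]
with $|C^i|=p+1$ and $|u_1^i|=C^i(1)$. Then, for $r=2,\dots,p$ in turn, choose $u_r^1,\dots,u_r^k$ with $|u_r^i|=C^i(r)-C^i(r-1)$. If $q=p-1$, make the last round in the reverse order $u_p^k,\dots,u_p^1$. Put $x^i=u_1^i\cdots u_p^i$ and $N^i=\max C^i$.

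Let $i<j$. If $q=p$, then $C^i\cup C^j\cup x^i\cup x^j$ is a code for $\{(N^i,x^i),(N^j,x^j)\}$. If $q=p-1$, then no entry of $x^i$ separates $u_{p-1}^j$ from $u_p^j$. Merge these two blocks and delete $C^j(p-1)$ to obtain the code.
\end{proof}

\begin{lemma}\label{inner}
For every inner form $\varphi$ and every $H$ there is a $(\varphi,H)$-set.
\end{lemma}

\begin{proof}
We show by induction on $m\geq1$ that for every $L$ there are finite sets $x^1,\dots,x^m$ such that:
\begin{enumerate}[(i)]
\item their sizes belong to $H$, and are all equal if $a=b$;
\item they have a common initial segment of size greater than $L$;
\item for $i<j$, the pair $(x^i,x^j)$ fits $\varphi$ with levels in $H$.
\end{enumerate}
The levels may depend on the pair. All three properties are preserved when an increasing map is applied to the entries.

For $m=1$, take any set whose size is in $H$ and exceeds $L$. Let $m>1$. Choose $L<l_0<\dots<l_{b-1}$ in $H$. Apply the induction hypothesis with $l_{b-1}$ in place of $L$, and call the resulting sets $x^2,\dots,x^m$. By (ii) we can write
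\[
x^j=v_0\cdots v_{b-1}w^j\qquad(2\leq j\leq m),
\]
where $|v_0\cdots v_i|=l_i$, the blocks $v_i$ do not depend on $j$, and $w^j\neq\emptyset$. Treat $w=w^2\cup\dots\cup w^m$ as a single block above $v_{b-1}$. If $a=b$, let $l_b$ be the common size of the $x^j$.

After spreading out the entries, insert new blocks $u_{c+1},\dots,u_a$ above $v_c$, with $|u_i|=l_i-l_{i-1}$. Place them among $v_{c+1},\dots,v_{b-1},w$ in the order prescribed by $\varphi$, with $w$ in the role of $V_b$. Put
\[
x^1=v_0\cdots v_c\,u_{c+1}\cdots u_a.
\]
Then $|x^1|=l_a$, which gives (i). All the sets begin with $v_0$, which gives (ii). For $j\geq2$, the pair $(x^1,x^j)$ fits $\varphi$ with levels $l_0,\dots,l_{b-1},|x^j|$, which gives (iii).

Now take $m=k$. Choose $N\in H$ greater than all the sizes, and move the entries by an increasing map into the part of $H$ above $N$. The points $(N,x^i)$ form a $(\varphi,H)$-set.
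\end{proof}

\begin{corollary}\label{good}
Let $G$ be a $K_k$-free graph on $W$ and let $\varphi$ be a form. Every $H$ has an infinite subset $H'$ that contains no code of form $\varphi$ for an edge of $G$.
\end{corollary}

\begin{proof}
Partition the codes of form $\varphi$ according to whether they are codes for edges. By Observation \ref{thin} we may apply Fact \ref{NW} to get $H'$. If all codes of form $\varphi$ contained in $H'$ were codes for edges, a $(\varphi,H')$-set would be a $K_k$.
\end{proof}

\subsection{The independent set}

\begin{prop}\label{upperC}
$\omega^\omega\tocl(\omega^\omega,k)^2$.
\end{prop}

\begin{proof}
Let $G$ be a $K_k$-free graph on $W$. Let $\Phi_n$ be the finite set consisting of the inner forms with $b\leq n$ and the outer forms with $p\leq n+1$. By Corollary \ref{good} there are infinite sets $H_1\supseteq H_2\supseteq\cdots$ such that $H_n$ contains no code for an edge whose form is in $\Phi_n$.

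We build block trees $X_n\subseteq T_{N_n}$, for $n\geq1$, simultaneously in $\omega$ steps. Every number chosen is larger than all those chosen before it. There are two kinds of steps.
\begin{itemize}
\item \emph{Open the next tree $X_n$.} Choose from $H_n$ its levels $l_0^n<\dots<l_n^n$, then $N_n$, and then its root, a block of size $l_0^n$.
\item \emph{Extend a node.} Given an existing node $s\in X_m$ of length $l_i^m$ with $i<m$, choose a block $u$ of size $l_{i+1}^m-l_i^m$ and add $su$ to $X_m$. Take $u\subseteq H_n$, where $X_n$ is the tree opened most recently.
\end{itemize}
Schedule the steps so that every tree is opened and every node that can be extended is extended infinitely often. All numbers chosen from the opening of $X_n$ onwards lie in $H_n$. Put $X=\bigcup_{n\geq1}\{N_n\}\times X_n$.

\medskip\noindent\textbf{Claim 1.} $X$ is a closed copy of $\omega^\omega$.

Each $X_n$ is a block tree, hence a closed copy of $\omega^n+1$, and the numbers $N_n$ increase. So $X$ is closed in $W$ and has order type $\sum_{n\geq1}(\omega^n+1)=\omega^\omega$.

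\medskip\noindent\textbf{Claim 2.} $X$ is independent.

First let $x,y\in X_n$ be distinct, with $|x|=l_a^n\leq|y|=l_b^n$. They consist of $a+1$ and $b+1$ of the chosen blocks, and share exactly the first $c+1$ of these, for some $0\leq c\leq a$ with $c<b$. The other blocks were chosen at different steps, so they are pairwise comparable. Thus $(x,y)$ fits an inner form in $\Phi_n$ with levels $l_0^n,\dots,l_b^n$. Since $l_b^n<N_n<x\cup y$, the pair $\{(N_n,x),(N_n,y)\}$ has a code of that form in $H_n$. It is therefore not an edge.

Now let $x\in X_n$ and $y\in X_{n'}$ with $n<n'$. The sets $x,y$ are disjoint and $x(1)<y(1)$. Split $x\cup y$ into maximal runs $u_1<v_1<u_2<\cdots$ of elements of $x$ and of $y$. Say there are $p$ runs $u_i$ and $q$ runs $v_i$. Each run is a union of chosen blocks. Hence $p\leq n+1$, each $|u_1\cdots u_i|$ is a level of $X_n$, and each $|v_1\cdots v_i|$ is a level of $X_{n'}$.

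Let $C$ consist of the numbers $|u_1\cdots u_i|$ and $N_n$. Let $D$ consist of the numbers $|v_1\cdots v_i|$ and $N_{n'}$. Then $C<u_1$. The set $D$ was chosen in the step that opened $X_{n'}$, just before its root, and $u_1$ is the part of $x$ chosen before that step. So $u_1<D<v_1$. Thus $C\cup D\cup x\cup y\subseteq H_n$ is a code of form $(p,q)\in\Phi_n$ for $\{(N_n,x),(N_{n'},y)\}$. This pair is not an edge either.
\end{proof}

\begin{corollary}\label{below}
$\Rcl(\alpha,k)<\omega^\omega$ for every $\alpha<\omega^\omega$.
\end{corollary}

\begin{proof}
It suffices to treat $\alpha=\omega^n+1$ with $n\geq1$. Suppose that every $T_N$ carries a $K_k$-free graph with no independent closed copy of $\alpha$. The disjoint union of these graphs is a $K_k$-free graph on $W$. By Proposition \ref{upperC} it has an independent closed copy $Y$ of $\alpha$.

The last point $(N,s)$ of $Y$ is the supremum of the others. The part of $W$ before $\{N\}\times T_N$ is empty or has a largest element. So a final segment of $Y$ with more than one point lies in $\{N\}\times T_N$. This segment is again a closed copy of $\omega^n+1$, a contradiction.
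\end{proof}

The edgeless graph shows that $\Rcl(\omega^\omega,k)\geq\omega^\omega$. Theorem \ref{C} now follows from Proposition \ref{upperC} and Corollary \ref{below}.

\begin{thebibliography}{DGKST26}

\bibitem[Bau86]{Baum}
J.~E. Baumgartner, \emph{Partition relations for countable topological spaces}, J. Combin. Theory Ser. A \textbf{43} (1986), 178--195.

\bibitem[CH17]{CH}
A.~E. Caicedo and J.~Hilton, \emph{Topological Ramsey numbers and countable ordinals}, Foundations of Mathematics, Contemp. Math. \textbf{690}, Amer. Math. Soc., 2017, 87--120.

\bibitem[Cha72]{Chang}
C.~C. Chang, \emph{A partition theorem for the complete graph on $\omega^\omega$}, J. Combin. Theory Ser. A \textbf{12} (1972), 396--452.

\bibitem[DGKST26]{DGKST}
N.~Duman, \"O.~G\"on\"ul, B.~Kaya, J.~Saxena and Y.~Tamer, \emph{On closed Ramsey numbers of small countable ordinals}, arXiv:2604.23433 (2026).

\bibitem[EM64]{EM}
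P.~Erd\H{o}s and L.~Moser, \emph{On the representation of directed graphs as unions of orderings}, Publ. Math. Inst. Hungar. Acad. Sci. \textbf{9} (1964), 125--132.

\bibitem[ER56]{ER}
P.~Erd\H{o}s and R.~Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem[HL10]{HL}
A.~Hajnal and J.~A. Larson, \emph{Partition relations}, Handbook of Set Theory, Springer, 2010.

\bibitem[KS21]{KS}
B.~Kaya and I.~Sa\u{g}lam, \emph{On the closed Ramsey numbers $R^{cl}(\omega+n,3)$}, arXiv:2005.09519.

\bibitem[Kim95]{Kim}
J.~H. Kim, \emph{The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$}, Random Structures Algorithms \textbf{7} (1995), 173--207.

\bibitem[Lar73]{Lar}
J.~A. Larson, \emph{A short proof of a partition theorem for the ordinal $\omega^\omega$}, Ann. Math. Logic \textbf{6} (1973), 129--145.

\bibitem[Mer19]{M1}
O.~Mermelstein, \emph{Calculating the closed ordinal Ramsey number $R^{cl}(\omega\cdot2,3)$}, arXiv:1702.03878.

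\bibitem[Mer20]{M2}
O.~Mermelstein, \emph{The closed ordinal Ramsey number $R^{cl}(\omega^2,3)=\omega^6$}, Proc. Amer. Math. Soc. \textbf{148} (2020), 413--419.

\bibitem[NW65]{NW}
C.~St.~J.~A. Nash-Williams, \emph{On well-quasi-ordering transfinite sequences}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 33--39.

\end{thebibliography}

\end{document}
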